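# A short proof of quantum W\*-superrigidity for co-induced left-right Bernoulli crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter and more elementary proof of the main theorem of Donvil and Vaes on quantum W\*-superrigidity. It uses neither the classification of coarse embeddings nor the Popa–Vaes theorem on normalizers, and it treats the finite groups without presentations. It also covers two new base groups: $\mathbb T^2$, and $\mathrm{SL}_2(\mathbb F_q)$ for non-prime $q\neq4,9$.

## 1. Introduction

A *compact quantum group* is a von Neumann algebra $B$ with a coassociative, faithful, normal, unital $*$-homomorphism $B\to B\otimes B$ that admits a faithful normal left and right invariant state. It is *quantum W\*-superrigid* if every compact quantum group with an isomorphic von Neumann algebra is isomorphic to it.

Let $\beta$ be an action of a countable group $\Gamma$ by automorphisms of a compact quantum group $(A_0,\Delta_0)$ with Haar trace $\tau$. Put $G=\Gamma\times\Gamma$ and let $G$ act on $I=\Gamma$ by $(g,h)k=gkh^{-1}$. Let $A=(A_0,\tau)^I$, with coordinate embeddings $\pi_k$, and set
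$$\alpha_{(g,h)}\pi_k=\pi_{gkh^{-1}}\beta_g,\qquad M=A\rtimes_\alpha G .$$
The formulas $\Delta\pi_k=(\pi_k\otimes\pi_k)\Delta_0$ and $\Delta(u_g)=u_g\otimes u_g$ make $M$ a compact quantum group.

**Theorem.** *$(M,\Delta)$ is quantum W\*-superrigid in each of the following cases.*

1. *$A_0=L\Lambda$ for a countably infinite torsion-free amenable icc group $\Lambda$, and $\Gamma=\Lambda*\mathbb Z$, where $\Lambda$ acts by conjugation and $\mathbb Z$ acts trivially.*
2. *$A_0=L^\infty(K)$, $\Gamma$ is the free group on the set $\operatorname{Aut}K$ with its tautological action, and $K$ is one of:*
   - *$\mathbb T^n$ with $n\ge2$;*
   - *$\mathrm{SL}_2(\mathbb F_q)$ with $q\notin\{2,3,4,9\}$;*
   - *$\mathrm{SL}_n(\mathbb F_q)$ or $\mathbb F_q^n\rtimes \mathrm{SL}_n(\mathbb F_q)$ with $n\geq3$ and $(n,q)\notin\{(3,2),(3,4),(4,2)\}$;*
   - *the double cover $\tilde A_n$ with $n=5$ or $n\ge8$.*

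**Previous work.** Donvil and Vaes proved this for tori of dimension at least $3$, for $\mathrm{SL}_2(\mathbb F_q)$ with $q$ prime, and for all the other cases listed [DV, Theorem B]. They left non-prime $q$ open [DV, Remark 4.3]. To our knowledge theirs is the only proof so far. It builds on the W\*-superrigidity theorems for groups in [IPV, BV] and has three parts:

- put an arbitrary comultiplication in standard form, up to a unitary;
- recover $\Delta_0$ from the action $\beta$;
- remove the unitary, which is a 2-cocycle.

The first part imports seven steps of the proof of the classification of coarse embeddings [DV′, Theorem 5.11]. That classification extends [PV2] and relies on the normalizer theorem of [PV1].

**What is new.** We keep this outline and simplify each part.

- *Standard form.* One commutation relation gives a lower bound on Fourier coefficients (Proposition 5.2). A variational argument then conjugates the unitaries into the group (Theorem 4.2). This removes the weak mixing hypothesis from the height theorem [KV, Theorem 4.1]. We never need to locate the image of $A$ beforehand, so normalizers, weak amenability and biexactness play no role.
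- *The base.* For finite $K$ we show that $K$ acts on any competing group structure by inner automorphisms. One Sylow count (Lemma 7.3) drives all the quasisimple cases. The torus takes one paragraph.
- *The cocycle.* A trace-class average and a grading replace the general theory of coactions on type I factors and of bicharacters.

**Borrowed ideas.** Section 3 is Popa's spectral gap and malleability method [P1, P2], in the form developed in [I, IPV, BV, KV]. Its conclusion is essentially known, and we prove it in full. Coarseness comes from [DV′] and heights from [IPV]. From [DV] we take Lemma 5.1, the use of coassociativity in Proposition 5.3, the convolution and grading ideas in Section 6 (for the latter see also [DC]), and the study of fixed-point subgroups and their Sylow subgroups. All of these are proved below, and no result of [DV] or [DV′] is used. We do not reprove the more general equivalences of [DV, Theorem 4.2].

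## 2. Conventions and standard facts

Tensor products of von Neumann algebras are spatial, and traces are written $\tau$. We use the following standard results.

**(F1) Intertwining** [P1]. Let $\mathcal P\subset\mathcal M$ be separable tracial von Neumann algebras, and let $\mathcal G$ be a group of unitaries in $p\mathcal Mp$. We write $\mathcal G\prec\mathcal P$ if the following equivalent conditions hold. They depend only on $\mathcal G''$.

- (a) No sequence $v_n\in\mathcal G$ satisfies $\|E_{\mathcal P}(xv_ny)\|_2\to0$ for all $x,y\in\mathcal M$.
- (b) There is a nonzero $\mathcal G$-central vector in $p(L^2\mathcal M\otimes_{\mathcal P}L^2\mathcal M)p$. Equivalently, $\mathcal G$ commutes with a nonzero positive element of finite trace in $p\langle\mathcal M,e_{\mathcal P}\rangle p$.
- (c) There are a homomorphism $v\mapsto v'$ from $\mathcal G$ to some $\mathcal U(p'M_n(\mathcal P)p')$ and a nonzero partial isometry $w\in pM_{1,n}(\mathcal M)p'$ such that $vw=wv'$ and $E_{M_n(\mathcal P)}(w^*w)$ has support $p'$.

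If $\mathcal G\not\prec\mathcal P_i$ for countably many $\mathcal P_i$, a single sequence as in (a) works for all $i$.

**(F2) Amenability** [AD]. If $P$ is amenable and $\mathcal P=N\otimes P$, then $L^2\mathcal P$ is weakly contained in $L^2\mathcal P\otimes_NL^2\mathcal P$. Relative tensor products preserve weak containment.

**(F3) Peter–Weyl theory** [W, KuV]. Let $(B,\Psi)$ be a compact quantum group with tracial Haar state.

- The maps $a\otimes b\mapsto\Psi(a)(1\otimes b)$ and $a\otimes b\mapsto\Psi(a)(b\otimes1)$ are unitaries on $L^2B\otimes L^2B$.
- Irreducible unitary corepresentations $X=(X_{ij})$, with $\Psi(X_{ij})=\sum_kX_{ik}\otimes X_{kj}$, have finite dimension $d_X$. The matrix $(X_{ij}^*)$ is also unitary.
- Taking one $X$ from each equivalence class, the $d_X^{1/2}X_{ij}$ form an orthonormal basis.
- The antipode $S(X_{ij})=X_{ji}^*$ extends to a trace-preserving $*$-anti-automorphism. It commutes with all quantum group automorphisms.
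- A coaction $\kappa:M_d\to B\otimes M_d$ decomposes into irreducibles. That is, $M_d=\bigoplus_i E_i$ with $\kappa(E_i)\subset\mathcal C_i\otimes E_i$, where $\mathcal C_i$ is the coefficient space of an irreducible corepresentation.

**(F4) Schur multipliers** (Schur, Steinberg; see [K]). The groups $\mathrm{SL}_n(\mathbb F_q)$, $n\ge2$, and $\tilde A_n$ in the Theorem are quasisimple and have trivial Schur multiplier. Also $\tilde A_4\cong \mathrm{SL}_2(\mathbb F_3)$, with automorphism group $S_4\cong\mathrm{PGL}_2(\mathbb F_3)$, and $\tilde A_5\cong\mathrm{SL}_2(\mathbb F_5)$.

**The group $\Gamma$.** In every case, $\Gamma$ embeds in $\Lambda*\mathbb Z$ for a countable torsion-free amenable group $\Lambda$. So $\Gamma$ is torsion free and its nontrivial elements have amenable centralizers. The kernel of $\beta$ contains all conjugates of a proper free factor $\mathbb Z$, so it is nonamenable.

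Moreover, $\Gamma$ has a proper 1-cocycle $c$ into a multiple of its real regular representation. Indeed, $\Lambda$ and $\mathbb Z$ have such cocycles by the Følner construction [BCV]. Their norms are bounded below off the identity, since both groups are torsion free. Placed in orthogonal summands, they extend to a cocycle on the free product with $\|c(g_1\cdots g_m)\|^2=\sum_j\|c(g_j)\|^2$ on reduced words.

Write $\Gamma_1=\Gamma\times e$ and $\Gamma_2=e\times\Gamma$, and let $D<G$ be the diagonal. Stabilizers of points of $I$ are conjugate to $D$. Stabilizers of finite sets with at least two points are amenable.

We have an orthogonal decomposition
$$L^2M=\bigoplus_{F,s}(L^2A_0\ominus\mathbb C)^{\otimes F}u_s,$$
over finite $F\subset I$ and $s\in G$. We call $F$ the *support* and $|F|$ the *length*. The *mass* of a vector on a set of indices is the squared norm of the corresponding component.

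**Lemma 2.1.** *Let $\delta_1,\dots,\delta_m:\Sigma\to G$ be homomorphisms, all of whose coordinates $\Sigma\to\Gamma$ have nonamenable image. Let $J_j\subset I$ be the set of points with finite $\delta_j(\Sigma)$-orbit. Then $|J_j|\le1$, and the commutant in $M^{\otimes m}$ of the unitaries $u_{\delta_1(g)}\otimes\dots\otimes u_{\delta_m(g)}$ lies in $A_0^{J_1}\otimes\dots\otimes A_0^{J_m}$.*

*Proof.* The bound on $|J_j|$ holds because stabilizers of pairs are amenable. For an element of the commutant, the norms of the components indexed by $(F_j,s_j)_{j\le m}$ are square summable and constant on $\Sigma$-orbits. Such an orbit is finite only if $s_j=e$ and $F_j\subset J_j$ for all $j$. ∎

In particular, the unitaries $u_g^{\otimes m}$, $g\in G$, have trivial commutant in $M^{\otimes m}$. Hence $M$ and $LG$ are II$_1$ factors.

## 3. Spectral gap

Let $N$ and $R$ be tracial von Neumann algebras and let $p\in N\otimes R$ be a nonzero projection. A homomorphism $v:G\to\mathcal U(p(N\otimes R)p)$ is *coarse* if $pL^2(N\otimes R)$, with $G$ acting on the left and $N$ on the right, embeds in a multiple of $\ell^2G\otimes L^2N$.

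Coarseness is preserved by unitary conjugation and by cutting with a commuting projection. It also passes to a subalgebra $N_0\otimes R_0$ that contains $v(G)$. Finally, if $v(G)\prec N\otimes P$, then the homomorphism $v'$ into $M_n(N)\otimes P$ given by (F1c) is coarse, because left multiplication by $w$ is an injective intertwiner.

Call an $R$-bimodule *small* if it embeds in a direct sum of bimodules $L^2R\otimes_P\mathcal L$ with $P\subset R$ amenable. Maps defined on the $R$-leg are extended by the identity on $N$.

**Lemma 3.1.** *Let $v$ be coarse and let $\mathcal K$ be small.*

*(a) The space $p(L^2N\otimes\mathcal K)p$ has no nonzero $v(\Gamma_1)$-central vector.*

*(b) Suppose that $\mathcal K\subset L^2\tilde R$ for a tracial algebra $\tilde R\supset R$. Let $\theta_t$ be trace-preserving automorphisms of $\tilde R$ that tend to the identity pointwise in $\|\cdot\|_2$ as $t\to0$. Then*
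$$\sup_{g\in\Gamma_1\cup\Gamma_2}\|P_{\mathcal K}\theta_t(v_g)\|_2\to0 .$$

*Proof.* By (F2), $L^2N\otimes\mathcal K$ is weakly contained in a bimodule of the form $L^2(N\otimes R)\otimes_N\mathcal L'$. By coarseness and Fell's absorption principle, the representation $\operatorname{Ad}v$ on the $p$-corner of the latter is contained in a multiple of the regular representation of $G$. Since $\Gamma_i$ is nonamenable, there are finite sets $S_i\subset\Gamma_i$ and a constant $C$ such that
$$\|\xi\|\le C\sum_{s\in S_i}\|v_s\xi-\xi v_s\|\qquad(\xi\in p(L^2N\otimes\mathcal K)p,\ i=1,2).$$
This gives (a).

For (b), take $g\in\Gamma_{3-i}$ and $\xi=P_{\mathcal K}(p\theta_t(v_g)p)$. Since $v_s$ commutes with $v_g$, each summand is at most $2\|\theta_t(v_s)-v_s\|_2$. Removing the two factors $p$ costs at most $2\|\theta_t(p)-p\|_2$. ∎

**Lemma 3.2.** *Let $R=B\rtimes\Gamma^k$ with $B$ amenable, and let $v$ be coarse. For every $\varepsilon>0$ there is a finite set $F\subset\Gamma$ such that each $v_g$, $g\in\Gamma_1\cup\Gamma_2$, has mass less than $\varepsilon$ on $(\Gamma\setminus F)^k$.*

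*Proof.* We use the Gaussian deformation [S]. Let $\Gamma\curvearrowright X$ be the Gaussian action of the representation that carries $c$. Then $L^\infty X$ is generated by unitaries $\omega(\xi)$ that are multiplicative and equivariant in $\xi$ and satisfy $\tau(\omega(\xi))=e^{-\|\xi\|^2}$. The representation on $L^2X\ominus\mathbb C$ is a sum of symmetric powers, so it embeds in a multiple of the regular representation.

Put $\tilde R=(B\otimes L^\infty(X^k))\rtimes\Gamma^k$. Let $\theta_t$ fix $B\otimes L^\infty(X^k)$ and send $u_s$ to $(\bigotimes_j\omega(tc(s_j)))u_s$. The bimodule $\mathcal K=(L^2X\ominus\mathbb C)^{\otimes k}\otimes L^2R$ embeds in a multiple of $\ell^2(\Gamma^k)\otimes L^2R\cong L^2R\otimes_BL^2R$, so it is small. For $x=\sum_s x_su_s$,
$$\|P_{\mathcal K}\theta_t(x)\|_2^2=\sum_s\|x_s\|_2^2\prod_{j=1}^k\bigl(1-e^{-2t^2\|c(s_j)\|^2}\bigr).$$
Now apply Lemma 3.1(b) and the properness of $c$. ∎

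**Lemma 3.3.** *Let $v$ be coarse, and let $P\subset R$ have the form $B\rtimes\Gamma$ with $B$ amenable. Then $v(G)\not\prec N\otimes P$.*

*Proof.* Otherwise we may pass to $v'$ and assume that $R=P$. Lemma 3.2 with $k=1$ and (F1a) give $v(\Gamma_1)\prec N\otimes B$. By (F1b), this contradicts Lemma 3.1(a). ∎

**Proposition 3.4.** *If $N$ is a II$_1$ factor, every coarse $v:G\to\mathcal U(N\otimes M)$ can be unitarily conjugated into $N\otimes LG$.*

*Proof. Step 1: graded bimodules.* Let $R=B\rtimes G$ with $B$ amenable. Suppose that an $R$-bimodule is a direct sum of $B$-$R$-bimodules $\mathcal K_F$, indexed by the finite sets $F\subset I$, with $u_g\mathcal K_F=\mathcal K_{gF}$. The sum over the orbit of $F$ is then $L^2R\otimes_{B\rtimes\operatorname{Stab}F}\mathcal K_F$. Hence $\bigoplus_{|F|\ge2}\mathcal K_F$ is small.

Given a coarse homomorphism into a corner of $N\otimes R$, Lemma 3.3 provides a sequence as in (F1a) for $N\otimes(B\rtimes D)$. Conjugation by this sequence tends weakly to zero on $L^2N\otimes\bigoplus_{|F|=1}\mathcal K_F$. Together with Lemma 3.1(a), this shows:

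$(*)$ *every vector in the $p$-corner that is central for a coarse homomorphism lies in $L^2N\otimes\mathcal K_\emptyset$.*

We use Ioana's deformation [I]. Let $\tilde A_0=A_0*L^\infty[-\pi,\pi]$, with the action $\beta*\mathrm{id}$, and let $\tilde M=\tilde A_0^I\rtimes G$. Let $\zeta$ be the coordinate function on $[-\pi,\pi]$. Define automorphisms $\theta_t$ and $\sigma$ of $\tilde M$ that fix $LG$. On each tensor factor, $\theta_t$ is $\operatorname{Ad}e^{it\zeta}$, while $\sigma$ fixes $A_0$ and sends $\zeta$ to $-\zeta$. Then $\sigma\theta_t=\theta_{-t}\sigma$. On vectors of length $\ell$ in $L^2M$, the map $E_M\theta_t$ is multiplication by $\rho_t^\ell$, where $\rho_t=(\sin(\pi t)/\pi t)^2$.

Setting $\mathcal K_F=(\mathcal L^\perp)^{\otimes F}\otimes\mathcal L^{\otimes(I\setminus F)}\otimes\ell^2G$ gives three graded bimodules.

1. The $M$-bimodule $L^2\tilde M$, with $\mathcal L=L^2A_0$. Here $\mathcal K_\emptyset=L^2M$.
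2. The same space with the right action twisted by $\theta_1$, and $\mathcal L=\overline{\operatorname{span}}\,A_0\theta_1(A_0)$. Since $\rho_1=0$, here $\mathcal K_\emptyset\cong L^2M\otimes_{LG}L^2M$.
3. The $LG$-bimodule $L^2M$, with $\mathcal L=\mathbb C1\subset L^2A_0$. Here $\mathcal K_\emptyset=\ell^2G$.

In Steps 2 and 3 we fix a nonzero projection $p$ commuting with $v(G)$ and write $v_g$ for $pv_g$.

*Step 2: uniform convergence.* Let $\mathcal K=\bigoplus_{|F|\geq2}\mathcal K_F$ in the first bimodule. The map $P_{\mathcal K}\theta_t$ keeps different lengths orthogonal. On length $\ell$, it multiplies squared norms by the probability of at least two successes in $\ell$ independent trials with success probability $1-\rho_t^2$. For fixed $t\ne0$, this probability tends to $1$ as $\ell\to\infty$.

By Lemma 3.1(b), the mass of $v_g$ on lengths above $\ell$ therefore tends to zero as $\ell\to\infty$, uniformly in $g\in\Gamma_1\cup\Gamma_2$. So $\|\theta_t(v_g)-v_g\|_2\to0$ uniformly on $\Gamma_1\cup\Gamma_2$, and hence uniformly on $G$.

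*Step 3: doubling.* For a small $t=2^{-m}$, let $w$ be the element of least $2$-norm in the closed convex hull of $\{v_g\theta_t(v_g^*)\}$. It is nonzero and satisfies $v_gw=w\theta_t(v_g)$.

By $(*)$ for the first bimodule, $ww^*\in N\otimes M$. So $\sigma(ww^*)=ww^*$, and $w'=\theta_t(\sigma(w^*)w)$ is nonzero. It satisfies $v_gw'=w'\theta_{2t}(v_g)$. After $m$ doublings we have a nonzero central vector for the second bimodule. By $(*)$ and (F1b), $v(G)\prec N\otimes LG$.

*Step 4: patching.* Take $v'$ and $w$ as in (F1c). Then $ww^*\le p$ commutes with $v(G)$. By $(*)$ for $v'$ and the third bimodule, $w^*w\in M_n(N\otimes LG)$. Since $N\otimes LG$ is a II$_1$ factor, we may multiply $w$ on the right so that $w\in N\otimes M$ and $w^*w$ lies under any prescribed projection of trace $\tau(p)$ in $N\otimes LG$. We still have $w^*v(G)w\subset N\otimes LG$.

Take a maximal family of such $w$ with orthogonal left supports and orthogonal right supports. Since $p$ was arbitrary, its sum is the required unitary. ∎

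## 4. Heights

In this section $H$ is any countable group. We regard $LH$ as a subspace of $\ell^2H$. For $\xi\in\ell^2H$ and a set $\mathcal G\subset\mathcal U(LH)$, put
$$\operatorname{ht}(\xi)=\max_{s\in H}|\xi(s)|,\qquad \operatorname{ht}_{\mathcal G}(\xi)=\inf_{v\in\mathcal G}\operatorname{ht}(v\xi).$$
Both functions are 1-Lipschitz and invariant under the right translations $\xi\mapsto\xi u_s$. If $\xi_n$ is bounded and $\operatorname{ht}(\xi_n)\to0$, then $\operatorname{ht}(x\xi_n)\to0$ for every $x\in LH$. To see this, approximate $x$ by finitely supported elements and use $\operatorname{ht}(x\xi)\le\|x\|_2\|\xi\|_2$.

**Lemma 4.1.** *Let $\mathcal G$ be a group with $\operatorname{ht}_{\mathcal G}\not\equiv0$. There is a nonempty set $\mathcal X$ of unit vectors, invariant under $\mathcal G$ and under right translations, such that $\mathcal X\cup\{0\}$ is weakly closed and $\operatorname{ht}_{\mathcal G}>0$ on $\mathcal X$.*

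*Proof.* We maximize an invariant average of $\|v\xi\|_{\ell^4}^4$, using the splitting argument of Brezis and Lieb [BL].

Let $\Pi$ be the projection of $\ell^2H\otimes\ell^2H$ onto the span of the vectors $u_s\otimes u_s$. It is the Jones projection of the diagonal copy of $LH$ in $LH\otimes LH$, and it has trace $1$ in the basic construction. Let $T$ be the element of least $\|\cdot\|_{2,\mathrm{Tr}}$ in the closed convex hull of the projections $(v\otimes v)^*\Pi(v\otimes v)$, $v\in\mathcal G$. Choose convex combinations $T_k$ that converge to $T$ in this norm, and hence strongly. Put
$$f(\xi)=\langle T(\xi\otimes\xi),\xi\otimes\xi\rangle ,$$
and define $f_k$ from $T_k$ in the same way. Each $f_k(\xi)$ is a finite average of numbers $\|v\xi\|^4_{\ell^4}$. The function $f$ is invariant under $\mathcal G$ and under right translations, and
$$\operatorname{ht}_{\mathcal G}(\xi)^4\le f(\xi)\le\|\xi\|_2^2\,\sup_{v\in\mathcal G}\operatorname{ht}(v\xi)^2.\tag{1}$$
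Let $m>0$ be the supremum of $f$ on the unit sphere, and let $\mathcal X$ be the set of unit vectors where it is attained.

For an orthonormal basis $(\eta_j)$ we have $\sum_j\langle T(\xi\otimes\eta_j),\xi\otimes\eta_j\rangle\le\|\xi\|_2^2$, because equality holds for each $T_k$. So $\eta\mapsto T^{1/2}(\xi\otimes\eta)$ is compact, and likewise $\eta\mapsto T^{1/2}(\eta\otimes\xi)$. If $r_n\to0$ weakly, then also $r_n\otimes r_n\to0$ weakly, and therefore
$$f(\xi+r_n)=f(\xi)+f(r_n)+o(1).$$
Suppose that unit vectors $\xi_n$ with $f(\xi_n)\to m$ converge weakly to $\xi$. Then
$$m\le m\|\xi\|_2^4+m(1-\|\xi\|_2^2)^2 .$$
So either $\xi=0$, or $\|\xi\|_2=1$. In the second case the convergence is in norm and $\xi\in\mathcal X$. Thus $\mathcal X\cup\{0\}$ is weakly closed. By (1) and invariance, there is a maximizing sequence with $|\xi_n(e)|^2\ge m/2$. Hence $\mathcal X\ne\emptyset$.

Finally, for $y\in LH$,
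$$|f(y)-f_k(y)|=\bigl|\mathrm{Tr}\bigl((T-T_k)(y\otimes y)\Pi(y\otimes y)^*\bigr)\bigr|\le\|T-T_k\|_{2,\mathrm{Tr}}\|y\|^4 .$$
The functions $f$ and $f_k$ are 4-Lipschitz on the unit ball of $\ell^2H$. So $f_k\to f$ uniformly on each orbit $\mathcal G\xi$. If $\operatorname{ht}(v_n\xi)\to0$, then $f_k(v_n\xi)\to0$ for each $k$. Hence $f(\xi)=f(v_n\xi)\to0$, and $\xi\notin\mathcal X$. ∎

**Theorem 4.2.** *Let $\mathcal G\subset\mathcal U(LH)$ be a group with $\operatorname{ht}_{\mathcal G}\not\equiv0$. Suppose that $\mathcal G\not\prec L(C_H(t))$ for every $t\ne e$. Then $\mathcal G$ can be unitarily conjugated into $\mathbb TH$.*

*Proof.* Fix $\xi\in\mathcal X$. Take a sequence $v_n\in\mathcal G$ as in (F1a) for all the algebras $L(C_H(t))$, $t\neq e$. Choose $s_n$ with $|(v_n\xi)(s_n)|\ge\operatorname{ht}_{\mathcal G}(\xi)$. The mass of $v_n\xi$ on each coset of $C_H(t)$ tends to zero, so $s_nts_n^{-1}\to\infty$ for every $t\ne e$.

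Along a subsequence, $\xi_n=v_n\xi u_{s_n}^*$ has a nonzero weak limit. That limit lies in $\mathcal X$, so $\xi_n$ converges in norm.

Let $\eta\in\mathcal X$ satisfy $\langle\eta,\xi\rangle\neq0$, and put $\eta_n=v_n\eta u_{s_n}^*$. Since $\langle\eta_n,\xi_n\rangle=\langle\eta,\xi\rangle$, every weak limit point of $\eta_n$ is nonzero. So we may assume that $\eta_n$ also converges in norm. For $t\ne e$,
$$\langle\eta u_t,\xi\rangle=\langle\eta_nu_{s_nts_n^{-1}},\xi_n\rangle\to0 .$$
Thus $\eta\perp\xi u_t$ for all $t\ne e$.

Taking $\eta=\xi$ shows that $u_t\mapsto\xi u_t$ defines an isometry that commutes with right translations. So $\xi$ is an isometry in the finite algebra $LH$, hence a unitary, and $(\xi u_t)_{t\in H}$ is an orthonormal basis.

Every element of $\mathcal X$ has a right translate that is not orthogonal to $\xi$. By the above, this translate lies in $\mathbb T\xi$. In particular $\xi^*\mathcal G\xi\subset\mathbb TH$. ∎

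**Lemma 4.3.** *Let $\mathcal G_1,\mathcal G_2\subset\mathcal U(LH)$ be groups with $\operatorname{ht}_{\mathcal G_i}(\xi)>0$ for all $\xi\ne0$. Then $\operatorname{ht}_{\mathcal G_1\mathcal G_2}\not\equiv0$.*

*Proof.* Take the set $\mathcal X$ for $\mathcal G_2$, and fix $\xi\in\mathcal X$. The set
$$\mathcal X_0=\{\eta\in\mathcal X:|\eta(e)|\ge\operatorname{ht}_{\mathcal G_2}(\xi)\}$$
is a weakly compact set of unit vectors, so it is norm compact. Each vector of $\mathcal G_2\xi$ has a right translate in $\mathcal X_0$. Hence $\operatorname{ht}_{\mathcal G_1\mathcal G_2}(\xi)\ge\min_{\mathcal X_0}\operatorname{ht}_{\mathcal G_1}>0$. ∎

## 5. The standard form of a comultiplication

Let $(M,\Psi)$ be any compact quantum group structure on $M$. Since $M$ is a II$_1$ factor, $(\tau\otimes\tau)\Psi=\tau$. Every coassociative trace-preserving homomorphism satisfies
$$b=(\mathrm{id}\otimes\tau)\Psi(a)\quad\Longrightarrow\quad\Psi(b)=b\otimes1.\tag{2}$$
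Indeed, coassociativity gives $E_{M\otimes1}\Psi(b)=b\otimes1$, while $\|\Psi(b)\|_2=\|b\|_2$.

Let $\varphi$ be the Haar state of $\Psi$. Applying $\mathrm{id}\otimes\varphi$ to (2) shows that $b$ is a scalar. So $\varphi(a)=\varphi(b)=\tau(b)=\tau(a)$. Thus $\varphi=\tau$, and (F3) applies.

**Lemma 5.1.** *Every unitary conjugate $\Phi$ of $\Psi$ has the following properties. They also hold with the two legs interchanged.*

*(a) The homomorphism $g\mapsto\Phi(u_g)$ is coarse.*

*(b) If $a_n\in M$ is bounded and tends weakly to $0$, then $\|E_{M\otimes1}(x\Phi(a_n)y)\|_2\to0$ for all $x,y\in M\otimes M$.*

*(c) Let $G'<G$ preserve a set $J\subset I$ with infinite complement, and put $P=A_0^J\rtimes G'$. Then $\Phi(M)\not\prec M\otimes P$.*

*Proof.* We may take $\Phi=\Psi$. The unitary $a\otimes b\mapsto\Psi(a)(b\otimes1)$ gives (a). It also reduces (b) to $x=(b\otimes1)\Psi(a)$ and $y=\Psi(a')(b'\otimes1)$. For these, the conditional expectation is $\tau(aa_na')\,bb'\otimes1$.

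For (c), we first check that $M\not\prec P$. Take a nonscalar unitary $u\in A_0$ and finite sets $F_n\uparrow I$, and put $a_n=\prod_{i\in F_n}\pi_i(u)$. Let $x$ and $y$ be products of elementary tensors with group unitaries. Then $xa_ny$ has more and more tensor factors of trace $\tau(u)$ outside $J$. Since $|\tau(u)|<1$, we get $\|E_P(xa_ny)\|_2\to0$.

Now suppose that a nonzero positive $T\in M\otimes\langle M,e_P\rangle$ of finite trace commutes with $\Psi(M)$. For a unitary corepresentation $X$, (F3) gives
$$\sum_r(X_{ri}^*\otimes1)\Psi(X_{rj})=1\otimes X_{ij}=\sum_r\Psi(X_{rj})(X_{ri}^*\otimes1).$$
Since $\tau$ is a trace, $(\tau\otimes\mathrm{id})(T)$ commutes with every $X_{ij}$, and so with $M$. By (F1b), this contradicts $M\not\prec P$. ∎

Put $H=G\times G$. We apply Proposition 3.4 to one leg with $N=M$, and then to the other leg with $N=LG$. This gives a unitary conjugate $\Phi$ of $\Psi$ such that
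$$v_g:=\Phi(u_g)\in LH\qquad(g\in G).$$

**Proposition 5.2.** *For $i=1,2$ and every nonzero $\xi\in\ell^2H$, we have $\operatorname{ht}_{v(\Gamma_i)}(\xi)>0$.*

*Proof.* Suppose that $\operatorname{ht}(v_n\xi)\to0$, where $v_n=v_{g_n}$ and $g_n\in\Gamma_i$. Then $g_n\to\infty$. The vectors $\eta$ with $\operatorname{ht}(v_n\eta)\to0$ form a closed subspace that is invariant under right translations. It equals $p\ell^2H$ for a nonzero projection $p\in LH$. In particular $\operatorname{ht}(v_np)\to0$.

Call a coset of $\Gamma_1$ or $\Gamma_2$ in $G$ a *line*. Call a sequence in $LH$ *admissible* if it is bounded in operator norm and satisfies the following two conditions.

- For each $\varepsilon>0$ there is a finite union of lines $\Sigma$ such that every term has mass less than $\varepsilon$ outside $\Sigma\times\Sigma$.
- The mass on each set $\{s\}\times G$ and $G\times\{s\}$ tends to zero.

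The sequence $(v_n)$ is admissible, by Lemma 3.2 with $R=LG$ and by Lemma 5.1(b). Adjoints and translates of admissible sequences are admissible. Approximating $p$ by finitely supported elements shows that $(v_np)$ is admissible too.

Let $Q=(1-E_{LG})\otimes(1-E_{LG})$, a map on $M\otimes M$ of norm at most $4$.

**Claim.** *Let $x_1,\dots,x_4\in Q(M\otimes M)$, and let $w_1,\dots,w_4$ be admissible sequences with $\operatorname{ht}(w_4)\to0$. Then*
$$\tau(x_1w_1x_2w_2x_3w_3x_4w_4)\to0 .$$

The trace is bounded by the $2$-norm of any one factor times the operator norms of the others. So we may approximate the factors in $2$-norm one at a time, provided each approximating sequence is bounded in operator norm.

First we reduce to $x_j=b_j\otimes b_j'$, where $b_j$ and $b'_j$ are elementary tensors of trace-zero elements with nonempty supports $F_j$ and $F_j'$. Group unitaries are absorbed into $w_j$.

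Next we truncate the $w_j$. Restricting a Fourier series to a coset of a subgroup is contractive in operator norm. So restriction to a finite Boolean combination of cosets is bounded, and it does not increase the height. Distinct lines meet in at most one point. By admissibility, we may therefore assume that $w_j$ is supported on $L_j\times L_j'$, where $L_j$ and $L_j'$ are lines from which we may delete any finite sets we choose.

Since $\Gamma$ is torsion free, the maps $s\mapsto sF$ and $s\mapsto s^{-1}F$ are injective on each line, for every nonempty finite $F\subset I$. Deleting finite sets, we arrange that $F_j\cap sF_{j+1}=\emptyset$ for all $s\in L_j$, with indices taken modulo $4$. We do the same in the second leg.

Now expand the $w_j$ in Fourier series. By the approximation principle above, it suffices to prove the estimate below for finite sums. Consider a nonzero term, indexed by elements $(s_j,s_j')\in L_j\times L'_j$. Then $s_1s_2s_3s_4=e$, and the first-leg supports are
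$$F_1,\qquad s_1F_2,\qquad s_1s_2F_3,\qquad s_1s_2s_3F_4 .$$
No point lies in exactly one of these sets, since the term would then vanish. Cyclically adjacent sets are disjoint. So the first set equals the third, and the second equals the fourth. This gives
$$s_1^{-1}F_1=s_2F_3,\qquad s_2^{-1}F_2=s_3F_4,\qquad s_3^{-1}F_3=s_4F_1 .$$
The same holds in the second leg. By injectivity on lines, any one index $(s_j,s_j')$ determines the other three. The Cauchy–Schwarz inequality now gives
$$|\tau(x_1w_1\cdots x_4w_4)|\le\|w_1\|_2\,\|w_2\|_2\operatorname{ht}(w_3)\operatorname{ht}(w_4)\prod_j\|x_j\| ,$$
which proves the claim.

The unitaries $au_g$, with $a\in\mathcal U(A_0^F)$ for some finite $F$, form a group that generates $M$. Also $\Phi(u_g)\in LH$. So by Lemma 5.1(c) with $P=LG$, used in both legs, there is a unitary $a\in A_0^F$ such that $x=\Phi(a)$ satisfies
$$\|x-Qx\|_2\le\|E_{M\otimes LG}(x)\|_2+\|E_{LG\otimes M}(x)\|_2<\tau(p)/85 .$$
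For large $n$ we have $g_n^{-1}F\cap F=\emptyset$, so $x$ commutes with $v_n^*xv_n$. Therefore
$$\tau(x\,v_n^*\,x\,v_n\,x^*\,v_n^*\,x^*\,v_np)=\tau(p).$$
Replacing $x$ by $Qx$ in all four places changes the left side by at most $(1+4+16+64)\|x-Qx\|_2<\tau(p)$. After this replacement, the left side tends to zero by the claim. This is a contradiction. ∎

**Proposition 5.3.** *Some unitary conjugate $\Phi$ of $\Psi$ satisfies*
$$\Phi(u_g)=\chi(g)\,u_g\otimes u_g,\qquad\Phi\pi_e=(\pi_e\otimes\pi_e)\Phi_0 .$$
*Here $\chi$ is a character of $G$, and $(A_0,\Phi_0)$ is a compact quantum group with Haar state $\tau$ on which $\beta$ acts by automorphisms.*

*Proof.* By Proposition 5.2 and Lemma 4.3, $\operatorname{ht}_{v(G)}\not\equiv0$. The centralizer of a nontrivial element of $H=\Gamma^4$ lies, up to the order of the factors, in $G\times(C\times\Gamma)$ with $C$ amenable. By Lemma 3.3, $v(G)$ does not intertwine into the algebra of such a subgroup. So Theorem 4.2 applies, and after a unitary conjugation
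$$\Phi(u_g)=\chi(g)\,u_{\delta_1(g)}\otimes u_{\delta_2(g)}$$
for a character $\chi$ and homomorphisms $\delta_j:G\to G$. The $\delta_j$ are injective by Lemma 5.1(b), since $G$ is torsion free. Their coordinates have nonamenable image, again by Lemma 3.3.

*The $\delta_j$ are surjective.* Two commuting nontrivial subgroups of $\Gamma$ are both amenable. So each coordinate of $\delta_1$ is trivial on $\Gamma_1$ or on $\Gamma_2$. Up to interchanging $g$ and $h$, we get $\delta_1(g,h)=(\gamma(g),\gamma'(h))$ with $\gamma$ and $\gamma'$ injective. The same holds for $\delta_2$.

The group $D_0=\{(g,g):g\in\ker\beta\}$ fixes $\pi_e(A_0)$ pointwise. Lemma 2.1 with $\Sigma=D_0$ gives $\Phi(\pi_e(A_0))\subset A_0^{J_1}\otimes A_0^{J_2}$ with $|J_j|\le1$. Hence
$$\Phi(M)\subset(A_0^J\rtimes\delta_1(G))\otimes M,\qquad\text{where }J=\delta_1(G)J_1 .$$
By Lemma 5.1(c), $J$ is cofinite. In particular $J_1\neq\emptyset$, and after conjugating by a group element we may assume that $J_1=\{e\}$. Since $D$ normalizes $D_0$, the group $\delta_1(D)$ fixes $e$, which means that $\gamma=\gamma'$. Then $J=\gamma(\Gamma)$ is a cofinite subgroup of $\Gamma$, so it equals $\Gamma$. Thus $\delta_1$ is an automorphism, and likewise $\delta_2$.

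*The $\delta_j$ are inner.* Since $\Psi$ is coassociative, some unitary $X\in M^{\otimes3}$ conjugates $(\Phi\otimes\mathrm{id})\Phi$ to $(\mathrm{id}\otimes\Phi)\Phi$. Evaluate this on $u_g$ and put
$$\lambda=(\delta_1^2,\delta_2\delta_1,\delta_2),\qquad\mu=(\delta_1,\delta_1\delta_2,\delta_2^2).$$
The $2$-norms of the Fourier coefficients of $X$ are invariant under $s\mapsto\mu(g)s\lambda(g)^{-1}$. So some $s\in G^3$ has a finite orbit. Looking at the first and third coordinates, each $\delta_j$ agrees with an inner automorphism on a normal subgroup of finite index. Such a subgroup has trivial centralizer, so $\delta_j$ is inner. After a further conjugation, $\delta_1=\delta_2=\mathrm{id}$.

*The base.* Now $X$ commutes with all $u_g^{\otimes3}$. So it is a scalar, and $\Phi$ is coassociative. Also $J_1=J_2=\{e\}$. Hence $\Phi$ restricts to a coassociative trace-preserving homomorphism $\Phi_0$ on $A_0$. Conjugating by $u_{(g,g)}$ gives $\Phi_0\beta_g=(\beta_g\otimes\beta_g)\Phi_0$.

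Let $a\in A_0$ have trace zero, and put $b=(\mathrm{id}\otimes\tau)\Phi_0(a)$. By (2) for $\Phi_0$, we have $\Phi(\pi_k(b))=\pi_k(b)\otimes1$ for all $k$. The elements $\pi_k(b)$ are pairwise orthogonal, so Lemma 5.1(b) gives $b=0$. By symmetry, $\tau$ is invariant on both sides. ∎

## 6. Proof of the Theorem

**Proposition 6.1.** *For $\Phi_0$ as in Proposition 5.3, there is a trace-preserving automorphism $\vartheta_0$ of $A_0$ that commutes with $\beta$ and satisfies $\Phi_0\vartheta_0=(\vartheta_0\otimes\vartheta_0)\Delta_0$.*

*Proof. The case $A_0=L\Lambda$.* Define a convolution by
$$a*b=\Phi_0^{-1}E_{\Phi_0(A_0)}(a\otimes b),\qquad\text{so that}\qquad\langle a*b,x\rangle=\langle a\otimes b,\Phi_0(x)\rangle .$$
By (F3) for $\Phi_0$, the elements $d_XX_{ij}$ are matrix units for this product. It follows that the operators $C_a=a*(\cdot)$ on $L^2A_0$ satisfy
$$C_aC_b=C_{a*b},\qquad C_a^*=C_{S(a^*)},\qquad\mathrm{Tr}(C_b^*C_a)=\langle a,b\rangle .$$

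For $g\in\Lambda$, the map $\operatorname{Ad}u_g$ is an automorphism of $(A_0,\Phi_0)$. So both $y=u_g*u_g$ and $y=S(u_g^*)$ satisfy $ya=u_gau_g^*y$ for all $a\in A_0$. Since $A_0$ is a factor, both are multiples of $u_g$. Thus $C_{u_g}$ is normal and its square is a multiple of itself. Hence it is a nonzero multiple of a projection.

For different $g$, these projections are orthogonal in the Hilbert–Schmidt sense, so their products vanish. Therefore $\langle u_g\otimes u_h,\Phi_0(u_k)\rangle=0$ unless $g=h=k$. So $\Phi_0(u_k)=\omega(k)u_k\otimes u_k$ for a character $\omega$. Take $\vartheta_0(u_k)=\omega(k)u_k$.

*The case $K=\mathbb T^n$.* Let $z_1,\dots,z_n$ be the coordinate characters. Under the stabilizer of $z_1$ in $\mathrm{GL}_n(\mathbb Z)$, only the powers of $z_1$ have finite orbit. So $\Phi_0(z_1)(x,y)=f(x_1,y_1)$ for a measurable $f:\mathbb T^2\to\mathbb T$. Both $z_2$ and $z_1z_2$ lie in the $\mathrm{GL}_n(\mathbb Z)$-orbit of $z_1$. Equivariance and multiplicativity give
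$$f(x_1x_2,y_1y_2)=f(x_1,y_1)f(x_2,y_2)\quad\text{almost everywhere}.$$
So $f$ is a character, and $\Phi_0(z_1)=z_1^a\otimes z_1^b$. Coassociativity gives $a^2=a$ and $b^2=b$. Invariance of $\tau$ gives $a,b\ne0$. Hence $\Phi_0=\Delta_0$.

*Finite $K$.* Here $\Phi_0$ is dual to an associative operation on the set $K$. Its translations preserve the counting measure, so it is a group law. Proposition 7.1 below gives an isomorphism $\phi$ from $K$ to this group that commutes with $\operatorname{Aut}K$. Take $\vartheta_0(f)=f\circ\phi^{-1}$. ∎

Define $\vartheta\in\operatorname{Aut}M$ by $\vartheta\pi_k=\pi_k\vartheta_0$ and $\vartheta(u_g)=\chi(g)u_g$. Then $\Phi\vartheta=(\vartheta\otimes\vartheta)\Delta$. Transporting $\Psi$ by $\vartheta$, we may assume that $\Psi$ is a unitary conjugate of $\Delta$. The next proposition therefore finishes the proof.

**Proposition 6.2.** *If $\Omega\in M\otimes M$ is a unitary and $\Psi=\operatorname{Ad}\Omega\circ\Delta$ is coassociative, then $(M,\Psi)\cong(M,\Delta)$.*

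*Proof.* The unitaries $u_g^{\otimes3}$ have trivial commutant. So coassociativity gives
$$\Omega_{12}(\Delta\otimes\mathrm{id})(\Omega)=\nu\,\Omega_{23}(\mathrm{id}\otimes\Delta)(\Omega)\qquad\text{for some }\nu\in\mathbb T .$$
Let $V\in B(L^2M)\otimes M$ be the unitary $a\otimes b\mapsto\Delta(a)(1\otimes b)$. It satisfies $V(a\otimes1)V^*=\Delta(a)$ and $(\mathrm{id}\otimes\Delta)(V)=V_{12}V_{13}$. Let $Z\in M\otimes B(L^2M)$ be the flip of $\Omega V$. The three identities combine to give
$$Z_{13}Z_{23}=\nu\,\Omega_{12}(\Delta\otimes\mathrm{id})(Z).\tag{3}$$
Hence $\kappa(b)=Z^*(1\otimes b)Z$ is a coaction: $(\Delta\otimes\mathrm{id})\kappa=(\mathrm{id}\otimes\kappa)\kappa$.

The map $(\tau\otimes\mathrm{id})\kappa$ takes values in the fixed-point algebra. It preserves $\mathrm{Tr}$, because $\tau\otimes\mathrm{Tr}$ is a trace. So the fixed-point algebra contains a nonzero positive trace-class operator, and hence a minimal projection of finite rank. Cutting by this projection, we may assume that $Z\in M\otimes M_d$ and that $\kappa$ fixes only the scalars.

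Write $M=\mathcal A\rtimes\mathsf G$ with $\mathsf G$ torsion free, as follows. For finite $K$, take $\mathcal A=A$ and $\mathsf G=G$. In the other cases, take $\mathcal A=\mathbb C$, and take $\mathsf G=\Lambda^{(I)}\rtimes G$ or $\mathsf G=(\mathbb Z^n)^{(I)}\rtimes G$. The irreducible corepresentations of $M$ are the matrices $(X_{ij}u_g)$, with $X$ irreducible for $\mathcal A$ and $g\in\mathsf G$, since their coefficients span $L^2M$.

By (F3), $M_d=\bigoplus_{g\in\mathsf G}B_g$, where $B_g=\kappa^{-1}(\mathcal Au_g\otimes M_d)$. Moreover $\kappa(B_g)\subset M\otimes B_g$ and $B_hB_g\subset B_{hg}$.

Suppose that $B_g\ne0$, and write $B_gM_d=rM_d$ with $r$ a projection. Then $\kappa(r)\le1\otimes r$. Both sides have the same trace, so $r$ is fixed and $r=1$. Thus $B_hB_g\ne0$ whenever $B_h\ne0$. The finite set $\{g:B_g\ne0\}$ is therefore a subgroup of $\mathsf G$, and so it is trivial. Hence $\kappa(M_d)\subset\mathcal A\otimes M_d$.

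If $\mathcal A=\mathbb C$, then $\kappa$ is trivial. Otherwise $\kappa$ is given by an action of $K^F$ on $M_d$, for a finite set $F\subset I$. By (F4) and Lemma 7.4 below, $K$ is perfect with trivial Schur multiplier. The Künneth formula gives $H^2(K^F,\mathbb T)=0$, so this action is implemented by a unitary representation.

In both cases $\kappa(b)=U^*(1\otimes b)U$ for a unitary $U$ with $(\Delta\otimes\mathrm{id})(U)=U_{13}U_{23}$. Then $Z=(w\otimes1)U$ for a unitary $w\in M$, and (3) becomes $\nu\,\Omega\Delta(w)=w\otimes w$. So $\operatorname{Ad}w$ is an isomorphism from $(M,\Delta)$ onto $(M,\Psi)$. ∎

## 7. The finite groups

**Proposition 7.1.** *Let $K$ be one of the finite groups in the Theorem. Let $Y=(K,\bullet)$ be a group structure on the same set such that $\operatorname{Aut}K\subset\operatorname{Aut}Y$. Then there is an isomorphism $\phi:K\to Y$ that commutes with $\operatorname{Aut}K$.*

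The group $K$ acts on $Y$ through its own conjugation action. It suffices to find an isomorphism $\phi$ such that each $k\in K$ acts as $Y$-conjugation by $\phi(k)$. Since $K$ is perfect, such a $\phi$ is unique, and so it commutes with $\operatorname{Aut}K$.

Call a subgroup $P<K$ *closed* if it is the fixed-point set of a set of automorphisms of $K$. Then $P$ is also a subgroup of $Y$, which we denote by $Y_P$.

### 7.1. Two lemmas for quasisimple groups

Let $K$ be $\mathrm{SL}_n(\mathbb F_q)$ with $n\ge2$, or $\tilde A_n$ with $n\ge8$. The group $\tilde A_5\cong\mathrm{SL}_2(\mathbb F_5)$ falls under the first case. In the second case put $q=3$. Let $p$ be the prime dividing $q$.

The center $Z$ of $K$ is cyclic of order prime to $p$. Put $C=\{z\in Z:z^2=1\}$. Let $\operatorname{Aut}_0K$ be the group of automorphisms induced by $\mathrm{GL}_n(\mathbb F_q)$ or by $S_n$, respectively. It fixes $Z$ pointwise.

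Every $z\in Z$ has the form $\alpha(x)x^{-1}$ with $\alpha\in\operatorname{Aut}_0K$ and $x\in K$. For $z=\zeta I_n$, conjugate a signed cyclic permutation matrix by $\operatorname{diag}(1,\zeta,\dots,\zeta^{n-1})$. For $\tilde A_n$, use a commutator in the quaternion subgroup of $\tilde A_4$.

**Lemma 7.2.** *Let $Y_0<Y$ be invariant under $\operatorname{Aut}_0K$ and not contained in $Z$. If one noncentral element of $K$ acts on $Y_0$ as an inner automorphism, then Proposition 7.1 holds for $K$.*

*Proof.* The kernel of $K\to\operatorname{Out}Y_0$ is a noncentral normal subgroup, so it is $K$. By (F4), the map $K\to\operatorname{Inn}Y_0$ lifts uniquely to a homomorphism $\phi:K\to Y_0$. By uniqueness, $\phi$ commutes with $\operatorname{Aut}_0K$. It is nontrivial because $Y_0\not\subset Z$, so its kernel $N$ lies in $Z$.

The fixed points of $K$ in $\phi(K)\cong K/N$ form $\phi(Z)$. So $\phi(K)\cap Z=\phi(Z)$, and
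$$|\phi(K)\bullet Z|=|K/N|\,|Z|/|Z/N|=|K| .$$
Thus $Y$ is the disjoint union of $|N|$ cosets $\phi(K)\bullet z$ with $z\in Z$. Counting the fixed points of $\alpha\in\operatorname{Aut}_0K$ coset by coset gives
$$|\{x\in K:\alpha(x)=x\}|=|N|\cdot|\operatorname{Fix}_{K/N}\alpha|=|\{x\in K:\alpha(x)x^{-1}\in N\}| .$$
So no nontrivial element of $N$ has the form $\alpha(x)x^{-1}$. Hence $N=1$, and $\phi$ is an isomorphism onto $Y$. ∎

**Lemma 7.3.** *Let $S<K$ be a copy of $\mathrm{SL}_2(\mathbb F_q)$, with Sylow $p$-subgroups $U_0,\dots,U_q$. Suppose that $CS$ and all $CU_i$ are closed, and that conjugation by each element of $\mathrm{GL}_2(\mathbb F_q)$ extends from $S$ to $K$. Then:*

*(a) $Y_{CU_i}$ has a unique Sylow $p$-subgroup $Q_i=Q(U_i)$;*

*(b) each $Q_i$ permutes the other $Q_j$ regularly by $Y$-conjugation;*

*(c) for each $u\in U_0$ there is $y\in Q_0$ such that $u$ acts on every $Q_j$ as $Y$-conjugation by $y$.*

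*Proof.* Part (a) holds because a Sylow $p$-subgroup has index $|C|\le2$. Distinct $Q_i$ intersect trivially, because $CU_i\cap CU_j=C$. The $Q_i$ have order $q$ and are Sylow subgroups of $Y_{CS}$. The number of Sylow $p$-subgroups of $Y_{CS}$ is at most $[CS:CU_0]\le q^2-1$.

The group $U_0$ fixes $Q_0$ pointwise. So $U_0\times Q_0$ acts on $Y_{CS}$, the second factor by $Y$-conjugation. This group has order $q^2$, so the stabilizer $W$ of $Q_1$ in it is nontrivial.

We have $W\cap Q_0=Q_0\cap Q_1=1$, because $Q_1$ is a Sylow subgroup. We have $W\cap U_0=1$, because $U_0$ permutes $Q_1,\dots,Q_q$ regularly. The torus of $\mathrm{GL}_2(\mathbb F_q)$ that normalizes $U_0$ and $U_1$ preserves $W$ and is transitive on $U_0\setminus\{1\}$. So $W$ projects onto $U_0$. It is therefore the graph of a bijection $U_0\to Q_0$.

The group $W$ commutes with the abelian group $U_0$, so it preserves every $Q_j$. Hence $Q_0$ permutes the $Q_j$ as $U_0$ does. By symmetry this proves (b).

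If $w\in W$ and $x\in Q_j$, then $x$ and $w(x)$ are elements of $Q_j$ that induce the same permutation of $\{Q_0,\dots,Q_q\}$. By (b), they are equal. So $W$ fixes every $Q_j$ pointwise, which is (c). ∎

In each case below we choose $S$, a Sylow $p$-subgroup $U<S$ and an element $u\in U\setminus\{1\}$. Take $y$ as in (c), and let $E<Y$ be the subgroup on which $u$ agrees with $Y$-conjugation by $y$. Since $y\in CU$, the group $E$ is invariant under every automorphism of $K$ that fixes $U$ pointwise.

Let $Y_0$ be generated by the images of $Q(U)$ under $\operatorname{Aut}_0K$. It contains $y$, and it is not contained in $Z$ because $p$ divides its order. By Lemma 7.2, *it suffices to show that $E$ contains all these images*.

### 7.2. The groups $\mathrm{SL}_2(\mathbb F_q)$

Take $S=K$. Each $CU_i$ is the centralizer of $U_i$, so it is closed. Lemma 7.3(c) is exactly what is needed.

### 7.3. The groups $\tilde A_n$, $n\ge8$

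Let $J\subset\{1,\dots,n\}$ have $3$ or $4$ elements, and let $\tilde A_J$ be the preimage of the alternating group $A_J$. The centralizer of $A_{J^c}$ in $A_n$ is $A_J$. The commutator pairing $A_J\times A_{J^c}\to C$ is trivial, since $3$-cycles generate. So $\tilde A_J$ is the centralizer of $\tilde A_{J^c}$, and it is closed.

Lemma 7.3 thus applies to $\tilde A_J$ whenever $|J|=4$. It gives a subgroup $Q_{abc}$ for each $3$-element set. By (b), any two of the four subgroups that belong to a $4$-element set generate a group containing the other two.

Take $S=\tilde A_{\{1,2,3,4\}}$ and $U<\tilde A_{\{1,2,3\}}$. Then $E$ contains $Q_{123}$ and $Q_{124}$. By invariance under $\tilde A_{\{4,\dots,n\}}$, it contains all $Q_{12a}$. The pairs $Q_{12a},Q_{12b}$ then give all $Q_{1ab}$. The pairs $Q_{1ab},Q_{1ac}$ give all $Q_{abc}$.

### 7.4. The groups $\mathrm{SL}_n(\mathbb F_q)$, $n\ge3$

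For a nonzero vector $a$ and a nonzero functional $f$ with $f(a)=0$, put $U_{a,f}=\{1+t\,a\otimes f:t\in\mathbb F_q\}$. The unions $T_a=\bigcup_fU_{a,f}$ and $T^f=\bigcup_aU_{a,f}$ are subgroups of order $q^{n-1}$. Their centralizers are $ZT_a$ and $ZT^f$, which are therefore closed.

Take $S=\mathrm{SL}_2(\mathbb F_q)\oplus I_{n-2}$ and $U=U_{e_1,e_2^*}$. Since $(n,q)\ne(3,2)$, the elements of $K$ that commute with $I_2\oplus\mathrm{GL}_{n-2}(\mathbb F_q)$ are those of the form $g\oplus\lambda I_{n-2}$. The inverse transpose, followed by conjugation with $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\oplus I_{n-2}$, sends such an element to $(g/\det g)\oplus\lambda^{-1}I_{n-2}$. The fixed elements form $CS$. So $CS$ is closed, and so is $CU=CS\cap ZT_{e_1}\cap ZT^{e_2^*}$.

Lemma 7.3 now applies, and by conjugation we obtain groups $Q_{a,f}=Q(U_{a,f})$. Distinct ones intersect trivially.

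**Generation.** *Fix $a$. The groups $Q_{a,f}$, with $f$ outside a given proper subspace of $a^\perp$, generate a subgroup of $Y$ that contains all $Q_{a,f}$. The same holds with the roles of $a$ and $f$ interchanged.*

To prove this, note that $Y_Z$ acts transitively on the Sylow $p$-subgroups of $Y_{ZT_a}$, since its order is their index. The stabilizer $K_a$ of the vector $a$ also acts on this set, and the two actions commute. A $p$-element of $K_a$ fixes one Sylow subgroup, and hence all of them. Since $p$-elements generate $K_a$, the whole group $K_a$ preserves each Sylow subgroup.

The group $K_a$ is transitive on the $Q_{a,f}$. So they all lie in one Sylow subgroup, of order $q^{n-1}$. The chosen ones cover at least $1+q^{n-1}-q^{n-2}$ of its elements, which is more than half. Hence they generate it. The dual statement follows by applying the inverse transpose.

Now $E$ contains $Q_{e_2,e_1^*}$. Suppose that $f(a)=0$ and $e_2^*(a)=f(e_1)=1$. Consider a matrix whose columns are $e_1$, $a$ and a basis of $\ker f\cap\ker e_2^*$. It centralizes $U$ and conjugates $U_{e_2,e_1^*}$ to $U_{a,f}$. So $E$ contains $Q_{a,f}$ whenever $e_2^*(a)\ne0$ and $f(e_1)\ne0$. We apply the generation statement three times.

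1. Fixing $a$, we obtain all $Q_{a,f}$ with $e_2^*(a)\ne0$.
2. Fixing $f$, we obtain all $Q_{a,f}$ with $f\notin\mathbb F_qe_2^*$.
3. Fixing $a$ again and using $\dim a^\perp\ge2$, we obtain all $Q_{a,f}$.

### 7.5. The affine groups

Let $V=\mathbb F_q^n$ and $K=V\rtimes\mathrm{SL}(V)$, with $n\geq3$. This group is perfect and has trivial center. The full affine group $V\rtimes\mathrm{GL}(V)$ acts on it by conjugation. The subgroup $V$ is its own centralizer, so it is closed. So are all its subspaces.

*Step 1: $Y_V$ is a vector space.* The $p$-group $Y_V$ has nontrivial center, and $\mathrm{GL}(V)$ is transitive on its nontrivial elements. So $Y_V$ is abelian. Let $\mathbb F'\subset\operatorname{End}Y_V$ be the ring generated by the scalar maps of $V$. It preserves each line and commutes with $\mathrm{GL}(V)$. So evaluation at a nonzero vector embeds $\mathbb F'$ in a line.

Hence $\mathbb F'$ consists of $0$ and the $q-1$ nonzero scalar maps, and it is a field. Thus $Y_V$ is an $n$-dimensional $\mathbb F'$-space. Comparing orders gives $\mathrm{GL}(V)=\mathrm{GL}(Y_V)$. Taking commutator subgroups gives $\mathrm{SL}(V)=\mathrm{SL}(Y_V)$.

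*Step 2: hyperplanes.* Let $V_0=\ker f$ be a hyperplane. Its centralizer $P=V\rtimes T^f$ is a closed $p$-subgroup. Suppose that $P'<Y_P$ contains $V$ and is invariant under the affine maps whose linear part preserves $V_0$. Then $P'$ meets all nontrivial cosets of $V$ in $P$ in the same number $m\le q^n$ of points. Its order $q^n+m(q^{n-1}-1)$ is divisible by $q^n$. So $P'=V$ or $P'=P$.

We apply this dichotomy three times.

- In a $p$-group, a proper subgroup is properly contained in its normalizer. So $Y_V$ is normal in $Y_P$.
- The $p$-group $V$ has nontrivial fixed points on $Y_P/Y_V$. So it acts trivially there.
- The group $V\rtimes\mathbb F_q^\times$ then fixes the image of $T^f$. So it also acts trivially on $Y_P/Y_V$.

*Step 3: the action on $Y_V$.* Let $Y_0$ be generated by the groups $Y_P$ for all hyperplanes. By Step 2, conjugation defines a homomorphism $\rho:Y_0\to\mathrm{GL}(Y_V)$. Its image is normal and generated by $p$-elements. So the image is either trivial or $\mathrm{SL}(Y_V)$.

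Suppose that it is trivial, so that $Y_V$ is central in $Y_0$. Write $v(x)$ for the action of $v\in V$ on $x\in Y_0$, and define $d_x(v)\in Y_V$ by $v(x)=x\bullet d_x(v)$. Then $x\mapsto d_x$ embeds $Y_0/Y_V$ in $\operatorname{Hom}(V,Y_V)$.

The image of $Y_P/Y_V$ has order $q^{n-1}$ and consists of maps that vanish on $V_0$. For the $n$ coordinate hyperplanes, these images form a direct sum. So $q^{n(n-1)}$ divides $|\mathrm{SL}(V)|$. This is impossible, since the $p$-part of $|\mathrm{SL}(V)|$ is $q^{n(n-1)/2}$.

Hence $\rho(Y_0)=\mathrm{SL}(Y_V)$. Comparing orders gives $Y_0=Y$ and $\ker\rho=Y_V$.

*Step 4: conclusion.* Let $\mathcal B$ be the group of automorphisms of $Y$ that fix $Y_V$ pointwise. They preserve $\rho$, so they act trivially on $Y/Y_V$. Since $Y_V$ is abelian, $\mathcal B$ is abelian.

By Step 3, the image of $K$ in $\operatorname{Aut}Y$ lies in $(\operatorname{Inn}Y)\mathcal B$. Since $K$ is perfect, it lies in $\operatorname{Inn}Y$. The action of $K$ is faithful and $|K|=|Y|$. So both $K\to\operatorname{Inn}Y$ and $Y\to\operatorname{Inn}Y$ are isomorphisms. This gives $\phi$ and completes the proof of Proposition 7.1. ∎

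It remains to prove the following known fact, which was used in Proposition 6.2.

**Lemma 7.4.** *The affine groups in the Theorem satisfy $H^2(K,\mathbb T)=0$.*

*Proof.* Put $L=\mathrm{SL}(V)$. By (F4) and the Lyndon–Hochschild–Serre spectral sequence, it suffices to show that $H^2(V,\mathbb T)^L=0$ and $H^1(L,\hat V)=0$.

The first group consists of the $L$-invariant alternating bicharacters of $V$. Such a bicharacter takes a single value $\omega$ on all linearly independent pairs. The pair $(e_1,e_2+e_3)$ gives $\omega=\omega^2$, so $\omega=1$. By additivity the bicharacter is trivial.

Up to the inverse transpose, the module $\hat V$ is $V$. So let $c:L\to V$ be a cocycle. If $g$ and $u$ commute, then
$$(g-1)c(u)=(u-1)c(g).$$
Take $u=1+sE_{12}$ with $s\ne0$, and put $x=c(u)$. We claim that $x\in\mathbb F_qe_1$. The choice $g=1+E_{32}$ gives $x_2=0$. For the remaining coordinates there are three cases.

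- If $n\ge4$, use $g\in I_2\oplus\mathrm{SL}_{n-2}(\mathbb F_q)$.
- If $n=3$ and $q>3$, use $g=\operatorname{diag}(t,t,t^{-2})$ with $t^2\ne1$.
- If $n=q=3$, use $g=1+sE_{13}=mum^{-1}$, where $m$ sends $(e_1,e_2,e_3)$ to $(e_1,e_3,-e_2)$. Then $c(g)\equiv mx\equiv-x_3e_2$ modulo $e_1$. So $sx_3=-sx_3$, and $x_3=0$.

By symmetry, $c(1+sE_{ij})=c_{ij}(s)e_i$ for all $i\ne j$. For distinct $i,j,k$, the relation $[1+sE_{ij},1+tE_{jk}]=1+stE_{ik}$ gives $c_{ik}(st)=s\,c_{jk}(t)$. So $c_{ik}(s)=sa_k$ for some vector $a$. Then $c(g)=(g-1)a$ on the elementary matrices, which generate $L$. ∎

## References

- [AD] C. Anantharaman-Delaroche, *Amenable correspondences and approximation properties for von Neumann algebras*, Pacific J. Math. 171 (1995).
- [BCV] M. Bekka, P.-A. Cherix, A. Valette, *Proper affine isometric actions of amenable groups*, LMS Lecture Note Series 227 (1995).
- [BL] H. Brezis, E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983).
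- [BV] M. Berbec, S. Vaes, *W\*-superrigidity for group von Neumann algebras of left-right wreath products*, Proc. London Math. Soc. 108 (2014).
- [DC] K. De Commer, *On projective representations for compact quantum groups*, J. Funct. Anal. 260 (2011).
- [DV] M. Donvil, S. Vaes, *W\*-superrigidity for discrete quantum groups*, arXiv:2504.03266.
- [DV′] M. Donvil, S. Vaes, *W\*-superrigidity for cocycle twisted group von Neumann algebras*, Invent. Math. 240 (2025).
- [I] A. Ioana, *Rigidity results for wreath product II$_1$ factors*, J. Funct. Anal. 252 (2007).
- [IPV] A. Ioana, S. Popa, S. Vaes, *A class of superrigid group von Neumann algebras*, Ann. of Math. 178 (2013).
- [K] G. Karpilovsky, *The Schur Multiplier*, Oxford University Press, 1987.
- [KuV] J. Kustermans, S. Vaes, *Locally compact quantum groups in the von Neumann algebraic setting*, Math. Scand. 92 (2003).
- [KV] A. S. Krogager, S. Vaes, *A class of II$_1$ factors with exactly two group measure space decompositions*, J. Math. Pures Appl. 108 (2017).
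- [P1] S. Popa, *Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups, I*, Invent. Math. 165 (2006).
- [P2] S. Popa, *On the superrigidity of malleable actions with spectral gap*, J. Amer. Math. Soc. 21 (2008).
- [PV1] S. Popa, S. Vaes, *Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of hyperbolic groups*, J. Reine Angew. Math. 694 (2014).
- [PV2] S. Popa, S. Vaes, *W\*-rigidity paradigms for embeddings of II$_1$ factors*, Comm. Math. Phys. 395 (2022).
- [S] T. Sinclair, *Strong solidity of group factors from lattices in SO(n,1) and SU(n,1)*, J. Funct. Anal. 260 (2011).
- [W] S. L. Woronowicz, *Compact quantum groups*, in Symétries quantiques (Les Houches, 1995), North-Holland, 1998.
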